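\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dint}{\mathrm{d}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{The torsional rigidity and the principal frequency of convex bodies whose John ellipsoid is a ball
\footnote{{\em AMS 2020 subject classification.} Primary 52A40; Secondary 26D15, 35P15, 60J65.
\newline
{\em Key words and phrases.} Torsional rigidity, principal frequency, simplex, John ellipsoid, Brascamp--Lieb inequality, isotropic measure, Brownian motion.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Barthe showed that the regular simplex has the largest volume, surface area and mean width among convex bodies whose John ellipsoid is the unit ball. We prove that, in all sufficiently high dimensions, it is also the unique maximizer of the torsional rigidity. The result comes with a dimension-free stability estimate for the contact points. In every dimension $n$, we also show that the regular simplex minimizes the principal frequency up to the factor $(n/(n+1))^2$.
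\end{abstract}

\section{Introduction}

Among convex bodies of a given volume, balls have the least surface area, the largest torsional rigidity (Saint-Venant's inequality) and the least principal frequency (the Faber--Krahn inequality). Quite different extremal bodies appear if one prescribes the John ellipsoid, that is, the inscribed ellipsoid of largest volume. Let $B^n$ be the Euclidean unit ball of $\R^n$, $n\ge2$, let $V$ denote volume, and let $\Delta^n$ be a regular simplex circumscribed about $B^n$.

\begin{theo}[Ball \cite{Bal91}, Barthe \cite{Bar98b}, Schmuckenschl\"ager \cite{Sch99}]\label{known}
Among convex bodies with John ellipsoid $B^n$, the simplex $\Delta^n$ maximizes the volume, the surface area and the mean width, and it minimizes the mean width of the polar body.
\end{theo}

We study the corresponding problem for two functionals of the Laplacian. The torsional rigidity of a convex body $K$ is $T(K)=\int_Kw$, where $-\Delta w=1$ in the interior of $K$ and $w=0$ on $\partial K$. The principal frequency $\lambda_1(K)$ is the first Dirichlet eigenvalue of $-\Delta$ on $K$. For extremal problems concerning $\lambda_1$ and linear images of $K$, see Bucur, Fragal\`a \cite{BuF16} and Faifman, Polterovich \cite{FaP26}.

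For origin symmetric bodies, one can apply the Brascamp--Lieb inequality directly to Brownian paths, and the cube turns out to be extremal. To the best of our knowledge, this idea is due to Schmuckenschl\"ager, in his work of 2011 on the principal frequency. It relies on the independence of the coordinates of Brownian motion. For the simplex, the standard device is to pass to the cone over $K$ in $\R^{n+1}$. However, Brownian motion in the cone does not stay in a cross section, so sharpness is lost.

As far as we know, the non-symmetric problem has remained open. Known results give it up to a constant factor. Indeed, Makai's bound $T(P)\le\int_P{\rm dist}(x,\partial P)^2\,\dint x$ (see \cite{Mak62} for the planar argument), applied to a circumscribed polytope $P$ and combined with Theorem~\ref{known}, leads to $T(K)\le\frac4\pi\,T(\Delta^n)$. Our main result is the sharp inequality in high dimensions.

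\begin{theo}\label{main}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $B^n$ is the John ellipsoid of a convex body $K\subset\R^n$, then
$$T(K)\le T(\Delta^n),$$
with equality if and only if $K$ is a regular simplex circumscribed about $B^n$.
\end{theo}

We prove a stronger statement in terms of contact points. By John's theorem \cite{Joh48}, if $B^n$ is the John ellipsoid of $K$, then there are $u_1,\ldots,u_k\in\partial K\cap S^{n-1}$ and $p_1,\ldots,p_k>0$ with
\begin{equation}\label{john}
\sum_ip_i=1,\qquad\sum_ip_iu_i=0,\qquad n\sum_ip_i\,u_i\otimes u_i={\rm I}_n .
\end{equation}
In particular, $K$ is contained in the polytope
$$P=\{x\in\R^n:\langle x,u_i\rangle\le1,\ i=1,\ldots,k\}.$$

\begin{theo}\label{stab}
There are absolute constants $n_0,c>0$ such that if $n\ge n_0$ and the unit vectors $u_i$ satisfy \eqref{john}, then
$$T(P)\le\exp\Big(-c\,n\sum_ip_i\min_a\|u_i-w_a\|^2\Big)\,T(\Delta^n)$$
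for the vertices $w_1,\ldots,w_{n+1}$ of a suitable regular simplex inscribed in $B^n$.
\end{theo}

For the principal frequency, we obtain the sharp asymptotic constant. Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function ${\rm Ai}$, and let $\alpha=\frac4{27}\zeta^3=1.893\ldots$

\begin{theo}\label{freq}
If $n\ge2$ and $B^n$ is the John ellipsoid of a convex body $K\subset\R^n$, then
$$\lambda_1(K)\ge\alpha n\ge\Big(\frac n{n+1}\Big)^2\lambda_1(\Delta^n).$$
\end{theo}

We have not computed $n_0$. Our arguments do not decide Theorem~\ref{main} for $n<n_0$, nor whether the factor $(n/(n+1))^2$ can be omitted from the comparison of $\lambda_1(K)$ with $\lambda_1(\Delta^n)$.

The proof of Theorem~\ref{stab} lifts only the starting point of the Brownian motion to $\R^{n+1}$, while the path stays in $\R^n$. In Section~\ref{secBL} we introduce a defect $\delta$ of an isotropic system, and improve the Brascamp--Lieb inequality for exponential densities by a factor $e^{-\kappa\delta}$. In Section~\ref{secBrown} this bounds $T(P)$ by a functional of the Brownian path, with equality for $\Delta^n$. Section~\ref{secAux} shows that this functional exceeds its value for the simplex by a factor of at most $1+O(\delta/n)$. Theorems~\ref{main} and~\ref{stab} follow in Section~\ref{secMain}, and Theorem~\ref{freq} is proved in Section~\ref{secFreq}.

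Stability versions of Barthe's transport argument for the simplex go back to B\"or\"oczky, Hug \cite{BoH17}, where the constants depend on $n$. Here it is essential that $\kappa$ does not. Throughout, $C_1,C_2,\ldots$ are absolute constants.

\section{A strengthened Brascamp--Lieb inequality for exponential densities}\label{secBL}

Let $v_1,\ldots,v_k\in S^{N-1}$ and $c_1,\ldots,c_k>0$ satisfy
\begin{equation}\label{iso}
\sum_ic_i\,v_i\otimes v_i={\rm I}_N,
\end{equation}
so that $\sum_ic_i=N$. We use three standard facts (see \cite{BrL76,Bal91,Bar98}).
\begin{description}
\item[Brascamp--Lieb inequality:] For integrable $f_i:\R\to[0,\infty)$,
\begin{equation}\label{BL}
\int_{\R^N}\prod_if_i(\langle z,v_i\rangle)^{c_i}\,\dint z\le\prod_i\Big(\int_\R f_i\Big)^{c_i}.
\end{equation}
\item[Ball--Barthe inequality:] For $s_1,\ldots,s_k>0$,
\begin{equation}\label{BB}
\det\Big(\sum_ic_is_i\,v_i\otimes v_i\Big)\ge\prod_is_i^{c_i}.
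\end{equation}
\item[Quadratic inequality:] For $\theta\in\R^k$,
\begin{equation}\label{quad}
Q(\theta):=\sum_ic_i\theta_i^2-\Big\|\sum_ic_i\theta_iv_i\Big\|^2\ge0.
\end{equation}
\end{description}

Write $t_{ij}=\langle v_i,v_j\rangle$ and $t^+=\max\{t,0\}$, and define
$$\varepsilon_i=\sum_jc_jt_{ij}^2(1-t_{ij}^+),\qquad\delta=\sum_ic_i\varepsilon_i .$$
Since $\sum_jc_jt_{ij}^2=1$, we have $0\le\varepsilon_i\le1$. The {\em defect} $\delta$ vanishes exactly if any two of the $v_i$ are equal or orthogonal.

Let $f(y)=e^{-y}{\bf 1}\{y\ge0\}$. We write $\gamma_N$ for the standard Gaussian density on $\R^N$, $Z$ for a standard normal variable, and $\Phi$ for its distribution function. The density $g=f*\gamma_1$ is smooth and positive. Its transport map
$$\varphi(y)=\Phi^{-1}\Big(\int_{-\infty}^yg\Big)$$
is smooth and satisfies $g=\gamma_1(\varphi)\varphi'$.

\begin{lemma}\label{phi}
The function $\varphi$ grows at most linearly, and
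$$a(x)=\tfrac1{\sqrt2}\,\E\big[\varphi(x+Z)(Z^2-1)\big]$$
is continuous and strictly negative on $\R$.
\end{lemma}
\begin{proof}
If $Z_1,Z_2,Z_3$ are independent copies of $Z$, then $\frac12(Z_1^2+Z_2^2)+Z_3$ has density $g$. Hence $\Phi(\varphi(y))$ is the Gaussian measure of the convex set
$$A_y=\{z\in\R^3:\tfrac12(z_1^2+z_2^2)+z_3\le y\}=A_0+(0,0,y).$$
Ehrhard's inequality \cite{Ehr83} states that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Thus $\varphi$ is concave. It is not affine, because $g$ is not Gaussian.

Concavity bounds $\varphi$ from above by an affine function. The estimate $\Phi(\varphi(y))\ge(1-e^{-1})\Phi(y-1)$ bounds it from below by a negative multiple of $1+|y|$. Integrating by parts, we obtain
$$\sqrt2\,a=(\varphi*\gamma_1)''=\varphi''*\gamma_1<0.\qedhere$$
\end{proof}

\begin{prop}\label{BLstab}
There is an absolute constant $\kappa>0$ such that \eqref{iso} implies, for all $b_1,\ldots,b_k\in\R$,
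$$I:=\int_{\R^N}\prod_if(\langle z,v_i\rangle-b_i)^{c_i}\,\dint z\le e^{-\kappa\delta}.$$
\end{prop}
\begin{proof}
We may assume that $I>0$ and $\delta>0$. Put $D=-\log I$. We choose $\kappa\le\frac14$, so we may also assume that $D\le\delta/4$. Let $X$ be the random vector whose density is the integrand divided by $I$, and let $X_i=\langle X,v_i\rangle-b_i\ge0$.

First we show that the $X_i$ are not too large. The function $f(y)e^{\varepsilon_i(y/2-\log2)}$ has integral $2^{-\varepsilon_i}/(1-\varepsilon_i/2)\le1$. Hence \eqref{BL} gives
$$I\cdot\E\exp\Big(\sum_ic_i\varepsilon_i\big(\tfrac12X_i-\log2\big)\Big)\le1.$$
By Jensen's inequality, $\sum_ic_i\varepsilon_i\E X_i\le2D+2\delta\log2\le2\delta$. Markov's inequality now yields
\begin{equation}\label{tight}
\sum_ic_i\varepsilon_i\,\mathbb P(X_i\le4)\ge\delta/2.
\end{equation}

Next we add an independent standard Gaussian vector $G$ to $X$, and use Ball's convolution argument (see \cite{BCCT08}). Let $\varrho$ be the density of $X+G$. Since $\gamma_N(z)=\prod_i\gamma_1(\langle z,v_i\rangle)^{c_i}$, inequality \eqref{BL} shows that
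\begin{align*}
I\varrho(y)&=\int_{\R^N}\prod_i\big[f(\langle z,v_i\rangle-b_i)\,\gamma_1(\langle y-z,v_i\rangle)\big]^{c_i}\,\dint z\\
&\le\prod_ig(\langle y,v_i\rangle-b_i)^{c_i}.
\end{align*}

To the right side we apply Barthe's transport argument \cite{Bar98}, keeping the term \eqref{quad}. Let
$$\theta_i(y)=\varphi(\langle y,v_i\rangle-b_i),\qquad\Theta(y)=\sum_ic_i\theta_i(y)v_i .$$
The differential of $\Theta$ is positive definite on $\R^N$, so $\Theta$ is injective. From $g=\gamma_1(\varphi)\varphi'$ and \eqref{BB} we get
$$\prod_ig(\langle y,v_i\rangle-b_i)^{c_i}\le e^{-Q(\theta(y))/2}\,\gamma_N(\Theta(y))\det d\Theta(y).$$
Therefore $I\cdot\E\,e^{Q(\theta(X+G))/2}\le1$, and by Jensen's inequality,
\begin{equation}\label{DQ}
D\ge\tfrac12\,\E\,Q(\theta(X+G)).
\end{equation}

Finally, we fix $X$ and average over $G$. Put $G_i=\langle G,v_i\rangle$ and expand
$$\varphi(X_i+G_i)=\sum_{l\ge0}a_{il}h_l(G_i)$$
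in orthonormal Hermite polynomials. Since $\E\,h_l(G_i)h_m(G_j)$ equals $t_{ij}^l$ if $l=m$ and vanishes otherwise,
$$\E_G\,Q(\theta(X+G))=\sum_{l\ge0}\E_G\,Q\big((a_{il}h_l(G_i))_i\big).$$
All terms are non-negative by \eqref{quad}, and we keep only $l=2$. The numbers $a_i=a_{i2}=a(X_i)$ have the same sign by Lemma~\ref{phi}, so $t_{ij}^3a_ia_j\le\frac12t_{ij}^2t_{ij}^+(a_i^2+a_j^2)$. It follows that
$$\E_G\,Q(\theta(X+G))\ge\sum_ic_ia_i^2-\sum_{i,j}c_ic_jt_{ij}^3a_ia_j\ge\sum_ic_i\varepsilon_i\,a(X_i)^2 .$$
Let $a_*=\min_{[0,4]}|a|>0$. Then \eqref{tight} and \eqref{DQ} give $D\ge a_*^2\delta/4$. Thus $\kappa=\frac14\min\{1,a_*^2\}$ has the required property.
\end{proof}

\section{The torsional rigidity and Brownian motion}\label{secBrown}

From now on we assume \eqref{john}, and set
\begin{equation}\label{lift}
N=n+1,\qquad c_i=Np_i,\qquad v_i=N^{-1/2}(\sqrt n\,u_i,1)\in S^{N-1}.
\end{equation}
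Then \eqref{iso} holds, and $\sum_ic_iv_i=\sqrt N\,e$ for $e=(0,\ldots,0,1)$. We write $\delta$ for the defect of this system.

Let $(B_t)$ be standard Brownian motion in $\R^n$ started at the origin, and let
$$m_i=\max_{0\le t\le1}\langle B_t,u_i\rangle,\qquad S=\sum_ip_im_i .$$
Almost surely, $S>0$. We write $S_0$ instead of $S$ if the $u_i$ are the $N$ vertices of a regular simplex and $p_i=1/N$. The law of $S_0$ does not depend on the choice of the simplex.

\begin{prop}\label{reduction}
We have
$$T(P)\le e^{-\kappa\delta}\,\frac{V(\Delta^n)\,\E S^{-2}}{(n+1)(n+2)}
\qquad\mbox{and}\qquad
T(\Delta^n)=\frac{V(\Delta^n)\,\E S_0^{-2}}{(n+1)(n+2)}.$$
\end{prop}
\begin{proof}
The torsion function of $P$ at $x$ is half the expected exit time of $x+B_t$ from $P$. By Fubini's theorem and Brownian scaling,
$$T(P)=\frac12\int_0^\infty\E\,V\big(\{x:\langle x,u_i\rangle\le1-\sqrt t\,m_i\mbox{ for all }i\}\big)\,\dint t.$$
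Let $F(s)$ be the volume of $\{x:\langle x,u_i\rangle\le s-m_i\mbox{ for all }i\}$. Averaging these constraints with the weights $p_i$ shows that $F(s)=0$ for $s<S$. The substitution $s=t^{-1/2}$ gives
\begin{equation}\label{TF}
T(P)=\E\int_0^\infty F(s)\,s^{-n-3}\,\dint s.
\end{equation}
If $P=\Delta^n$ and $s>S$, then the set defining $F(s)$ is a translate of $(s-S)\Delta^n$. Since
\begin{equation}\label{beta}
\int_S^\infty(s-S)^ns^{-n-3}\,\dint s=\frac{S^{-2}}{(n+1)(n+2)},
\end{equation}
the formula for $T(\Delta^n)$ follows.

For general $P$, fix the path and a number $\lambda>0$, and put
$$z=\frac\lambda N\Big(-\sqrt{N/n}\;x,\ \sqrt N\,s\Big),\qquad b_i=\frac\lambda N\,m_i .$$
Then $\langle z,v_i\rangle-b_i=\frac\lambda N(s-m_i-\langle x,u_i\rangle)$. Hence the integral in Proposition~\ref{BLstab} equals
$$I=J\int_0^\infty e^{-\lambda(s-S)}F(s)\,\dint s,$$
where the Jacobian $J$ depends only on $n$ and $\lambda$. For the regular simplex, the $v_i$ form an orthonormal basis and $I=1$. This identifies $J^{-1}=V(\Delta^n)\int_0^\infty e^{-\lambda r}r^n\,\dint r$. Proposition~\ref{BLstab} therefore says that
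$$\int_0^\infty e^{-\lambda s}F(s)\,\dint s\le e^{-\kappa\delta}\,V(\Delta^n)\int_S^\infty e^{-\lambda s}(s-S)^n\,\dint s.$$
We multiply by $\lambda^{n+2}/(n+2)!$ and integrate over $\lambda>0$. This replaces $e^{-\lambda s}$ by $s^{-n-3}$ on both sides. Now \eqref{TF} and \eqref{beta} complete the proof.
\end{proof}

\section{Auxiliary statements for the comparison with the simplex}\label{secAux}

We first show that the defect controls the distance from an orthonormal basis, uniformly in the dimension.

\begin{lemma}\label{basis}
If \eqref{iso} holds, then there is an orthonormal basis $e_1,\ldots,e_N$ of $\R^N$ with
$$\sum_ic_i\min_a\|v_i-e_a\|^2\le C_1\delta.$$
\end{lemma}
\begin{proof}
For $0<\omega<\pi/2$, let $\mathcal C(i,\omega)$ be the set of indices $j$ with $\angle(v_i,v_j)\le\omega$. The definition of $\varepsilon_i$ gives
\begin{equation}\label{cap}
1\ge\sum_{j\in\mathcal C(i,\omega)}c_jt_{ij}^2\ge1-\frac{\varepsilon_i}{1-\cos\omega}.
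\end{equation}
By the weight of a set of indices we mean the sum of the corresponding $c_j$. Call $i$ good if $\varepsilon_i\le\varepsilon_*:=\frac12(1-\cos10^\circ)$. The indices that are not good have weight at most $\delta/\varepsilon_*$.

Choose a maximal set of good indices whose vectors have mutual angles larger than $60^\circ$. The corresponding sets $\mathcal C(i,10^\circ)$ are disjoint, and each has weight at least $\frac12$ by \eqref{cap}. From each of them, select an index $a$ with the least value of $\varepsilon_a$, and let $A$ be the set of selected indices. Then
\begin{equation}\label{sumeps}
\sum_{a\in A}\varepsilon_a\le2\delta.
\end{equation}
Moreover, the sets $\mathcal C(a,20^\circ)$, $a\in A$, are disjoint, and the sets $\mathcal C(a,70^\circ)$, $a\in A$, cover all good indices.

For $a\in A$, let $y_a=\sum_{j\in\mathcal C(a,20^\circ)}c_jt_{aj}v_j$. By \eqref{cap}, we have $\langle y_a,v_a\rangle\ge1-17\varepsilon_a$. The Cauchy--Schwarz inequality, \eqref{cap} and \eqref{iso} yield
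\begin{equation}\label{bessel}
\sum_{a\in A}\langle y_a,x\rangle^2\le\sum_{a\in A}\ \sum_{j\in\mathcal C(a,20^\circ)}c_j\langle v_j,x\rangle^2\le\|x\|^2\qquad\mbox{for }x\in\R^N.
\end{equation}
Thus $\sum_a\|y_a\|^2\le N$. As $\|y_a\|^2\ge2\langle y_a,v_a\rangle-1\ge1-34\varepsilon_a$, we deduce from \eqref{sumeps} that $|A|\le N+68\delta$.

Let $A'\subset A$ have $\min\{|A|,N\}$ elements. By \eqref{bessel}, the matrix with columns $y_a$, $a\in A'$, has operator norm at most one. It is therefore a convex combination of matrices with orthonormal columns. Hence there are orthonormal vectors $e_a$, $a\in A'$, such that $\sum_{A'}\langle e_a,v_a\rangle\ge\sum_{A'}\langle y_a,v_a\rangle$. It follows that
$$\sum_{a\in A'}\|v_a-e_a\|^2\le68\delta.$$
We extend these vectors to an orthonormal basis.

Since $\cos^270^\circ>\frac19$, each set $\mathcal C(a,70^\circ)$ has weight at most $9$, and
$$\sum_{j\in\mathcal C(a,70^\circ)}c_j\|v_j-v_a\|^2=2\sum_{j\in\mathcal C(a,70^\circ)}c_j(1-t_{aj})\le18\varepsilon_a.$$
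So the indices in $\bigcup_{a\in A'}\mathcal C(a,70^\circ)$ contribute at most
$$\sum_{a\in A'}\big(36\varepsilon_a+18\|v_a-e_a\|^2\big)\le1296\,\delta$$
to the sum in the lemma. The remaining indices have weight at most $\delta/\varepsilon_*+9\cdot68\,\delta$, and they contribute at most four times this amount.
\end{proof}

Next we rotate the basis so that it is the lift of a regular simplex.

\begin{lemma}\label{simplex}
Assume \eqref{john}. There are vertices $w_1,\ldots,w_N$ of a regular simplex inscribed in $B^n$ and a partition of $\{1,\ldots,k\}$ into possibly empty sets $I_1,\ldots,I_N$ such that
$$\eta=n\sum_a\sum_{i\in I_a}p_i\|u_i-w_a\|^2\qquad\mbox{and}\qquad d_a=\sum_{i\in I_a}p_iu_i-\frac{w_a}N$$
satisfy
$$\eta\le C_2\delta,\qquad\sum_a\|d_a\|\le3\sqrt{\eta/n},\qquad\sum_a\langle d_a,w_a\rangle=-\frac\eta{2n}.$$
\end{lemma}
\begin{proof}
Consider any orthonormal basis $(e_a)$ of $\R^N$ and any partition $(I_a)$. Write $a(i)=a$ for $i\in I_a$, and put
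$$\sigma=\sum_ic_i\|v_i-e_{a(i)}\|^2,\qquad M_a=\sum_{i\in I_a}c_i,\qquad z_a=\sum_{i\in I_a}c_iv_i .$$
By \eqref{iso}, we have $M_a-1=\sum_ic_i\big(\langle e_{a(i)},e_a\rangle^2-\langle v_i,e_a\rangle^2\big)$. Factoring the differences of squares and using the Cauchy--Schwarz inequality, we get $\sum_a|M_a-1|\le2\sum_ic_i\|v_i-e_{a(i)}\|$. Consequently,
\begin{equation}\label{za}
\sum_a\|z_a-e_a\|\le3\sum_ic_i\|v_i-e_{a(i)}\|\le3\sqrt{N\sigma}.
\end{equation}

We start with the basis of Lemma~\ref{basis} and assign each $v_i$ to a nearest basis vector, so that $\sigma\le C_1\delta$. Since $\sum_az_a=\sqrt N\,e$, the unit vector $\bar e=N^{-1/2}\sum_ae_a$ satisfies $\|\bar e-e\|\le3\sqrt\sigma$ by \eqref{za}. Let $R$ be a rotation in a two-dimensional plane with $R\bar e=e$. Then \eqref{iso} gives
$$\sum_ic_i\|R^{-1}v_i-v_i\|^2=\|R^{-1}-{\rm I}_N\|_{\rm HS}^2=2\|\bar e-e\|^2\le18\sigma.$$
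Replacing each $e_a$ by $Re_a$ and keeping the partition, we may thus assume that $\sum_ae_a=\sqrt N\,e$ and $\sigma\le38C_1\delta$.

Now $e_a=N^{-1/2}(\sqrt n\,w_a,1)$, where the $w_a$ are unit vectors with $\langle w_a,w_b\rangle=-1/n$ for $a\ne b$. By \eqref{lift}, we have $\eta=\sigma$, and the projection of $z_a-e_a$ to $\R^n$ is $\sqrt{nN}\,d_a$. Together with \eqref{za}, this proves the two inequalities. Finally,
$$\sum_a\langle d_a,w_a\rangle=\sum_ip_i\big(\langle u_i,w_{a(i)}\rangle-1\big)=-\frac\eta{2n}.\qedhere$$
\end{proof}

\begin{lemma}\label{moments}
If $n\ge9$ and \eqref{john} holds, then $\E S^{-8}\le C_3$ and $\E S^{-2}\ge\pi/2$.
\end{lemma}
\begin{proof}
The second bound follows from $\E S=\sqrt{2/\pi}$ and Jensen's inequality. For the first, $\sum_ip_iu_i=0$ implies
$$S\ge\sum_ip_i\langle B_1,u_i\rangle^+=\frac12\sum_ip_i|\langle B_1,u_i\rangle|.$$
The function $s\mapsto\big((\E e^{-s|Z|/2})^{-1}-1\big)/s$ is continuous and positive on $(0,\infty)$, and it has positive limits at both ends. So it is bounded below by some $\beta>0$. Applying \eqref{BL} in $\R^n$ with the weights $np_i$, we obtain for $\lambda>0$ that
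$$\E e^{-\lambda S}\le\big(\E e^{-\lambda|Z|/(2n)}\big)^n\le(1+\beta\lambda/n)^{-n}\le(1+\beta\lambda/9)^{-9}.$$
It remains to integrate against $\lambda^7/7!$.
\end{proof}

\begin{prop}\label{compare}
If $n\ge9$ and $\eta$ is as in Lemma~\ref{simplex}, then
$$\E S^{-2}\le\Big(1+\frac{C_4\,\eta}n\Big)\E S_0^{-2}.$$
\end{prop}
\begin{proof}
Let $x_a$ be the almost surely unique point of the path $\{B_t:0\le t\le1\}$ that maximizes $\langle\cdot,w_a\rangle$. We realize $S_0$ on the same path, as $S_0=\frac1N\sum_a\langle x_a,w_a\rangle$. Since $m_i\ge\langle x_a,u_i\rangle$ for $i\in I_a$, we have
$$S\ge S_0+L,\qquad\mbox{where }L=\sum_a\langle x_a,d_a\rangle .$$
We claim that
\begin{equation}\label{taylor}
S^{-2}\le S_0^{-2}-2LS_0^{-3}+3L^2\big(S^{-4}+S_0^{-4}\big).
\end{equation}
If $L\ge0$, this follows from Taylor's formula for $(S_0+L)^{-2}$. If $L<0$ and $S\ge S_0$, it is immediate. Otherwise $L\le S-S_0<0$, and Taylor's formula for $S^{-2}$ at $S_0$ gives the claim.

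We compute the mean of the linear term. The vector $\E[x_aS_0^{-3}]$ is fixed by every symmetry of the simplex that fixes $w_a$. Hence it equals $\mu w_a$, where $\mu$ does not depend on $a$, again by symmetry. Taking the scalar product with $w_a$ and averaging over $a$, we find $\mu=\E S_0^{-2}$. Lemma~\ref{simplex} now gives
$$-2\,\E[LS_0^{-3}]=\frac\eta n\,\E S_0^{-2}.$$

For the last term, note that $|\langle x_a,d_a\rangle|\le\max_{t\le1}|\langle B_t,d_a\rangle|$. By Doob's inequality, the $L^4$ norm of the right side is at most $2\|d_a\|$. Thus $(\E L^4)^{1/4}\le6\sqrt{\eta/n}$ by Lemma~\ref{simplex}. The Cauchy--Schwarz inequality and Lemma~\ref{moments}, applied to both $S$ and $S_0$, yield
$$3\,\E\big[L^2(S^{-4}+S_0^{-4})\big]\le216\sqrt{C_3}\,\frac\eta n\le216\sqrt{C_3}\,\frac\eta n\,\E S_0^{-2}.$$
Taking expectations in \eqref{taylor} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{stab}}\label{secMain}

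Let $n\ge n_0:=\max\{9,\,2C_2C_4/\kappa\}$. Propositions~\ref{reduction} and~\ref{compare}, together with $\delta\ge\eta/C_2$, imply
$$\frac{T(P)}{T(\Delta^n)}\le\exp\Big(-\frac{\kappa\,\eta}{C_2}+\frac{C_4\,\eta}n\Big)\le\exp\Big(-\frac{\kappa\,\eta}{2C_2}\Big).$$
As $\eta\ge n\sum_ip_i\min_a\|u_i-w_a\|^2$, Theorem~\ref{stab} follows with $c=\kappa/(2C_2)$.

Now let $B^n$ be the John ellipsoid of $K$, and choose contact points satisfying \eqref{john}. By the maximum principle, $K\subset P$ implies $T(K)\le T(P)$, and the inequality is strict if $K\ne P$. Hence $T(K)\le T(\Delta^n)$.

If equality holds, then $K=P$ and $\eta=0$, so each $u_i$ is one of the $w_a$. All $w_a$ occur, because $\sum_ip_iu_i=0$ and any $n$ of the $w_a$ are linearly independent. Thus $K$ is a regular simplex circumscribed about $B^n$. The converse is clear.\qed

\section{Proof of Theorem~\ref{freq}}\label{secFreq}

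Let $b=2\zeta/3$, and let $\psi$ be the positive multiple of $y\mapsto{\rm Ai}(by-\zeta)$ with $\int_0^\infty\psi^2=1$. Then $\psi(0)=0$, $\psi>0$ on $(0,\infty)$, and
\begin{equation}\label{airy}
-\psi''(y)=b^2(\zeta-by)\psi(y).
\end{equation}

For $x$ in the interior of $P$, put $y_i=1-\langle x,u_i\rangle>0$, so that $\sum_ip_iy_i=1$. Let $\theta_i=\psi'(y_i)/\psi(y_i)$ and $w(x)=\prod_i\psi(y_i)^{np_i}$. By \eqref{quad} for the system $(u_i,np_i)$ and by \eqref{airy},
\begin{align*}
-\frac{\Delta w}w&=-\sum_inp_i\frac{\psi''(y_i)}{\psi(y_i)}+\sum_inp_i\theta_i^2-\Big\|\sum_inp_i\theta_iu_i\Big\|^2\\
&\ge nb^2(\zeta-b)=\alpha n.
\end{align*}
Barta's inequality \cite{Bar37} states that $\lambda_1(P)\ge\inf(-\Delta w/w)$ for every positive $C^2$ function $w$ on the interior of $P$. Therefore $\lambda_1(K)\ge\lambda_1(P)\ge\alpha n$.

For the second inequality, let $\nu=\int_0^\infty y\psi(y)^2\,\dint y$. From \eqref{airy} we get
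$$\nu^2\int_0^\infty(\psi')^2=(b\nu)^2(\zeta-b\nu)\le\frac4{27}\zeta^3=\alpha.$$
Consider $U(z)=\prod_{a=1}^N\psi(z_a)$ on $[0,\infty)^N$, and let $r(z)=\frac1N\sum_az_a$. Each level set of $r$ with $r>0$ is a regular $n$-simplex of inradius $r\sqrt{N/n}$, and $U$ vanishes on its relative boundary. We apply the variational characterization of $\lambda_1$ on each level set, and then Jensen's inequality for the probability density $U^2$. This gives
$$N\int_0^\infty(\psi')^2=\int\|\nabla U\|^2\ge\frac nN\,\lambda_1(\Delta^n)\int\frac{U^2}{r^2}\ge\frac{n\,\lambda_1(\Delta^n)}{N\nu^2}.$$
Hence $\lambda_1(\Delta^n)\le\alpha N^2/n$, as required.\qed

\begin{thebibliography}{99}
\bibitem{Bal91} K. Ball: Volume ratios and a reverse isoperimetric inequality. J. London Math. Soc. 44 (1991), 351--359.
\bibitem{Bar37} J. Barta: Sur la vibration fondamentale d'une membrane. C. R. Acad. Sci. Paris 204 (1937), 472--473.
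\bibitem{Bar98} F. Barthe: On a reverse form of the Brascamp--Lieb inequality. Invent. Math. 134 (1998), 335--361.
\bibitem{Bar98b} F. Barthe: An extremal property of the mean width of the simplex. Math. Ann. 310 (1998), 685--693.
\bibitem{BCCT08} J. Bennett, A. Carbery, M. Christ, T. Tao: The Brascamp--Lieb inequalities: finiteness, structure and extremals. Geom. Funct. Anal. 17 (2008), 1343--1415.
\bibitem{BoH17} K. J. B\"or\"oczky, D. Hug: Isotropic measures and stronger forms of the reverse isoperimetric inequality. Trans. Amer. Math. Soc. 369 (2017), 6987--7019.
\bibitem{BrL76} H. J. Brascamp, E. H. Lieb: Best constants in Young's inequality, its converse, and its generalization to more than three functions. Adv. Math. 20 (1976), 151--173.
\bibitem{BuF16} D. Bucur, I. Fragal\`a: Blaschke--Santal\'o and Mahler inequalities for the first eigenvalue of the Dirichlet Laplacian. Proc. London Math. Soc. 113 (2016), 387--417.
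\bibitem{Ehr83} A. Ehrhard: Sym\'etrisation dans l'espace de Gauss. Math. Scand. 53 (1983), 281--301.
\bibitem{FaP26} D. Faifman, I. Polterovich: The Faber--Krahn position of convex bodies and Gaussian measure inequalities. arXiv:2607.21539.
\bibitem{Joh48} F. John: Extremum problems with inequalities as subsidiary conditions. In: Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.
\bibitem{Mak62} E. Makai: On the principal frequency of a membrane and the torsional rigidity of a beam. In: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 227--231.
\bibitem{Sch99} M. Schmuckenschl\"ager: An extremal property of the regular simplex. In: Convex Geometric Analysis, MSRI Publ. 34, Cambridge Univ. Press, 1999, 199--202.
\end{thebibliography}

\end{document}
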